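\documentclass[aps,prb,twocolumn,amssymb,amsmath]{revtex4}

\renewcommand{\vec}[1]{{\mathbf #1}}

\begin{document}

\title{Speckle dynamics beyond the instability threshold \\ in random media with noninstantaneous Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlinear theory of the unstable speckle pattern in a diffusive medium with a Debye-type Kerr response is developed. A transport equation for the optical spectrum is obtained in the ladder approximation and analyzed without further approximations, at arbitrary pump strength $\gamma$. In any sample geometry, every stationary spectrum is a finite comb of lines on one side of the pump. The amplitude of the intensity fluctuations is found near the threshold and far above it. At strong pumping, every comb that does not amplify noise approaches the same continuous envelope, whose edge is also an exact bound on the line frequencies. In a nearly closed sample this comb is unique, its number of lines obeys an exact counting law and grows as $3\gamma^2/4$, and the envelope is the Marchenko--Pastur distribution.
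\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

Coherent light that diffuses through a static random medium forms a static speckle pattern, whose statistics are well understood when the medium is linear \cite{rossum99}. An intensity-dependent refractive index couples the speckle back to the medium that creates it. This feedback was predicted to produce multiple stationary solutions \cite{spivak00} and spontaneous fluctuations of the scattered light \cite{skip00}. Skipetrov \cite{skip04} extended the stability analysis to a nonlinearity with a finite response time $\tau$ and placed the threshold at $p \simeq 1$, where
\begin{equation}
p = \Delta n^2 (L/\ell)^2 (k\ell + L/\ell).
\label{p}
\end{equation}
Here $\Delta n$ is the typical nonlinear change of the index, $L$ the sample size, $\ell$ the mean free path, and $k$ the wave number. From the form of the growth rates he conjectured that chaos with a continuous spectrum sets in at once.

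Later work pointed to a different scenario. In simulations of nonlinear point scatterers, Gr\'emaud and Wellens \cite{gremaud10} found periodic motion before chaos. In a liquid-crystal cell, Bortolozzo, Residori and Sebbah \cite{borto11} observed oscillations at discrete frequencies, each with its own threshold. They attributed the first of these to two-wave mixing gain \cite{silber84}, which peaks at a frequency shift $1/\tau$. However, a linear stability analysis cannot give the amplitude or the spectrum of the developed fluctuations. Neither can the gain curve, which says nothing about saturation. Nonlinear transport theories of diffuse waves exist \cite{wellens09,cherroret11}, but they deal with an instantaneous response. To our knowledge, the spectrum of diffuse light beyond the threshold has not been calculated.

In the present paper we treat this nonlinear problem. In Sec.~\ref{model} we obtain a transport equation for the spectrum, which holds for $p \ll 1$ and contains one dimensionless pump strength $\gamma$. This range is not empty of dynamics: two-wave mixing is of first order in $\Delta n$ and destabilizes the speckle long before $p$ reaches unity. We then establish three results.

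(1) In any geometry and at any $\gamma$, every stationary spectrum is a finite one-sided comb, confined to an explicit band. Combs that do not amplify noise exist for all $\gamma$ (Sec.~\ref{comb}).

(2) As $\gamma \to \infty$, all such combs fill this band and converge to one continuous envelope, determined by a scalar nonlinear diffusion equation (Sec.~\ref{strong}).

(3) In a nearly closed sample the comb is unique, and the number of its lines is given by an exact formula. For a fast response it attracts the time-averaged spectrum (Sec.~\ref{cavity}).

The collision term of our equation is a familiar one. It describes induced scattering of Langmuir waves \cite{musher95} and of incoherent light in fibers \cite{picozzi08,baudin21}. Singular stationary spectra, selected by the absence of gain, go back to Breizman, Zakharov and Musher \cite{bzm73}, and their establishment in time was studied by Breizman \cite{breizman77}. The reduction of the collision term to a Hilbert transform for broad spectra is also known \cite{garnier13}, as is its solution by complexification \cite{clm85}. The new elements here are the coupling to spatial diffusion and a monochromatic pump, the band edge, the proof that the discrete spectra converge to a definite envelope, and the counting law.

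\section{Theoretical model}
\label{model}

We use the model of Ref.~\onlinecite{skip04}. A scalar wave $E = \psi(\vec{r},t) e^{-i\omega t}$ propagates in a nonabsorbing sample with $k\ell \gg 1$ and $L \gg \ell$:
\begin{align}
&\nabla^2 E - c^{-2} \partial_t^2 \left[ (1 + \delta\varepsilon + \Delta\varepsilon) E \right] = 0,
\label{wave}\\
&\tau \partial_t \Delta\varepsilon = -\Delta\varepsilon + 2 n_2 |\psi|^2 .
\label{debye}
\end{align}
The disorder $\delta\varepsilon(\vec{r})$ is static and the incident wave is monochromatic. We look for regimes that are stationary in the statistical sense,
\begin{equation}
C(\vec{r},t) = \langle \psi(\vec{r},t_0+t) \psi^*(\vec{r},t_0) \rangle = \int I(\vec{r},d\Omega)\, e^{i\Omega t}.
\end{equation}
The positive measure $I$ is the local spectrum, and $\Omega > 0$ is a red shift. We assume $|\Omega| \ll c/\ell$.

To leading order in $1/k\ell$ and $\ell/L$, the diffuse field is locally a circular Gaussian field \cite{rossum99}. By Eq.~(\ref{debye}), the nonlinear polarization is
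\begin{equation}
\Delta\varepsilon\, \psi = \frac{2 n_2}{\tau} \int_0^\infty dt'\, e^{-t'/\tau} |\psi(t-t')|^2 \psi(t).
\end{equation}
As in nonlinear ladder theories \cite{wellens09,cherroret11}, we keep the two Wick contractions of the cubic term,
\begin{equation}
|\psi(t-t')|^2 \psi(t) \to C(0) \psi(t) + C(t') \psi(t-t').
\label{wick}
\end{equation}
Each spectral component then sees a linear medium with the additional dielectric constant
\begin{equation}
\varepsilon_{\rm eff} = 2 n_2 \left[ C(0) + \int \frac{I(\vec{r},d\Omega')}{1 + i(\Omega - \Omega')\tau} \right].
\label{eff}
\end{equation}
Its real part changes the diffusion constant $D = c\ell/3$ by a negligible relative amount of order $\Delta n$. Its imaginary part amplifies the intensity at the rate $-\omega\, {\rm Im}\, \varepsilon_{\rm eff}$. The ladder approximation therefore gives, for each $\Omega$, the diffusion equation with gain \cite{letokhov68}.

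We measure lengths in units of $L$, time in units of $T_D = L^2/D$, and intensity in units of a reference value $I_{\rm ref}$. We put $\Delta n = n_2 I_{\rm ref}$ and $x = \Omega\tau\, {\rm sign}\, n_2$, and call $x > 0$ the Stokes side. The transport equation reads
\begin{align}
&\partial_t I + A I = \gamma u I + S(\vec{r})\, \delta(x),
\label{kin}\\
&u(\vec{r},x) = \int K(x-y)\, I(\vec{r},dy), \quad K(x) = \frac{x}{1+x^2},
\label{u}
\end{align}
where $A = -\nabla^2$, $S$ is the source of diffuse light, and
\begin{equation}
\gamma = 2\omega T_D |\Delta n| = 6 |\Delta n|\, k\ell\, (L/\ell)^2 .
\label{gamma}
\end{equation}
The time derivative is meaningful only if the spectrum changes little during $\tau$, that is, for $\gamma\tau \ll T_D$. The stationary equation holds for any $\tau/T_D > 0$.

The remainder omitted in Eq.~(\ref{wick}) is uncorrelated with a Gaussian $\psi$ and first contributes at second order in $\Delta n$. It is the fluctuating part of the nonlinear phase, whose variance along a diffusive path is of order $p$ (Ref.~\onlinecite{skip04}). From Eqs.~(\ref{p}) and (\ref{gamma}),
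\begin{equation}
p = \frac{\gamma^2}{36} \left( \frac{\ell}{kL^2} + \frac{1}{k^2 \ell L} \right).
\label{small}
\end{equation}
Thus $p \to 0$ at fixed $\gamma$ in a large sample. Equation (\ref{kin}) is the leading order in this limit, and the limit $\gamma \to \infty$ is taken afterwards. Equation (\ref{kin}) has the status of a diagrammatic approximation to the wave equation. The results of Secs.~\ref{comb}--\ref{cavity} are exact consequences of it.

The mathematical setting is as follows. The sample $V$ is a smooth, bounded, connected domain of dimension at most three (an interval for a slab). The boundary condition is $\phi + z_0 \partial_\nu \phi = 0$, with extrapolation length $z_0 > 0$. The quadratic form of $A$ is
\begin{equation}
A[\phi] = \int_V |\nabla\phi|^2 + z_0^{-1} \oint_{\partial V} \phi^2 .
\end{equation}
The source is a smooth, nonnegative, nonzero density in $V$ or on $\partial V$. The operator $G = A^{-1}$ has a positive kernel and maps bounded functions into $C^1(\bar V)$. The mean intensity in the linear medium is $U = GS > 0$.

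Because $K$ is odd, the stationary form of Eq.~(\ref{kin}) is equivalent to
\begin{align}
&A \int \chi\, dI = \chi(0) S \nonumber\\
&\quad + \frac{\gamma}{2} \iint [\chi(x) - \chi(y)] K(x-y)\, I(dx) I(dy)
\label{weak}
\end{align}
for all bounded measurable $\chi$. A \emph{stationary state} is a family of positive measures $I(\vec{r},\cdot)$ of bounded mass that satisfies Eq.~(\ref{weak}). Taking $\chi = 1$ gives $\int dI = U$, so the nonlinearity only redistributes light in frequency.

The static state $I = U\delta(x)$ is always a solution, so a selection rule is needed. Let $\lambda(x)$ be the lowest eigenvalue of $A - \gamma u(\cdot,x)$. We call a stationary state \emph{saturated} if $\lambda(x) \geq 0$ for all $x$, or equivalently if
\begin{equation}
\gamma \int_V u(\vec{r},x) \phi^2 \leq A[\phi] \quad \mbox{for all } x, \phi .
\label{sat}
\end{equation}
This is the analogue of the external stability condition of Ref.~\onlinecite{bzm73}.

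Condition (\ref{sat}) is the criterion of stability against weak incoherent noise for any $\tau/T_D$. Indeed, for a weak field $\propto e^{(i\Omega + \Lambda)t}$, Eq.~(\ref{wick}) replaces $K$ by $K_\Lambda(x) = x/[(1+\Lambda\tau)^2 + x^2]$. The field grows if, for some $\Lambda > 0$, the lowest eigenvalue of $A - \gamma K_\Lambda * I$ equals $-2\Lambda T_D$. If $\lambda(x) < 0$, such a $\Lambda$ exists by continuity. If Eq.~(\ref{sat}) holds, it does not, because $K_\Lambda$ is an average of translates of $K$ with a Lorentzian weight.

Finally, Gaussian statistics relate the spectrum to the intensity fluctuations:
\begin{equation}
\left\langle \left( |\psi(t_0+t)|^2 - |\psi(t_0)|^2 \right)^2 \right\rangle = 2 \left( U^2 - |C(t)|^2 \right).
\label{siegert}
\end{equation}

\section{Stationary spectra beyond the threshold}
\label{comb}

\subsection{Discreteness}

\emph{Every stationary state has the form}
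\begin{equation}
I = \sum_{j=0}^{N-1} I_j(\vec{r})\, \delta(x - x_j), \quad 0 = x_0 < \dots < x_{N-1},
\label{lines}
\end{equation}
\emph{with finite $N$, $I_j > 0$, and $\lambda(x_j) = 0$ for $j \geq 1$.}

Let $x_* \neq 0$ belong to the support of $\int_V I$, and let $\phi > 0$ be the ground state at $x_*$. Let $J$ be a short interval around $x_*$, and put $I_J = I(\vec{r},J)$. Integrating the stationary equation over $J$ and pairing it with $\phi$ gives
\begin{equation}
\lambda(x_*) \int_V \phi I_J = \gamma \int_V \phi \int_J [u(\vec{r},x) - u(\vec{r},x_*)]\, I(\vec{r},dx).
\end{equation}
Since $|K'| \leq 1$, we have $|\lambda(x_*)| \leq \gamma |J| \max U$. Shrinking $J$ gives $\lambda(x_*) = 0$.

The gain $u$ is analytic in $|{\rm Im}\, x| < 1$ and the ground state is simple, so $\lambda$ is real analytic. As $|x| \to \infty$, $u \to 0$ boundedly, and $\lambda$ tends to the lowest eigenvalue of $A$, which is positive. Hence $\lambda$ has finitely many zeros. (Analyticity is used in a similar way to exclude continua of species in ecology \cite{gyllenberg05}.) Each line obeys
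\begin{equation}
A I_j = \gamma u(\cdot,x_j) I_j + \delta_{j0} S,
\label{line}
\end{equation}
and is therefore positive throughout $V$. If the leftmost line had $x < 0$, then $u \leq 0$ at its frequency and $\lambda > 0$ there, a contradiction. This proves Eq.~(\ref{lines}).

Define $\gamma_c$ and $\varphi > 0$ by
\begin{equation}
A\varphi = \tfrac{1}{2} \gamma_c U \varphi .
\label{thr}
\end{equation}
This is Letokhov's threshold \cite{letokhov68} for the peak gain $K(1) = 1/2$. A Stokes line has $u(\cdot,x_j) \leq (U - I_j)/2$, and pairing Eq.~(\ref{line}) with $\varphi$ then requires $\gamma > \gamma_c$. Thus the static state is the only stationary state for $\gamma \leq \gamma_c$. For $\gamma > \gamma_c$ it has $\lambda(1) < 0$ and is not saturated.

\subsection{Existence}

\emph{A saturated state exists for every $\gamma$.}

Restrict the frequencies to the grid $y_j = j/M$, $|j| \leq M^2$, and add a noise source of total strength $1/M$, shared equally among the grid points. Call each share $\eta$. Put $U_M = U + G1/M$ and $b = \gamma \max U_M/2$. On the convex set of continuous $I_j \geq 0$ with $\sum_j I_j = U_M$, define a map $I \mapsto \tilde I$ by
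\begin{equation}
(A + b) \tilde I_j = [b + \gamma u(\cdot,y_j)] I_j + \eta + \delta_{j0} S .
\end{equation}
The right side is positive. Since $K$ is odd, its sum over $j$ is $(A+b)U_M$. The map therefore preserves the set. It is continuous and compact, so Schauder's theorem gives a fixed point. There $[A - \gamma u(\cdot,y_j)] I_j > 0$, and pairing with the ground state gives $\lambda(y_j) > 0$.

The analogue of Eq.~(\ref{weak}) with $\chi = |x|$ gives
\begin{equation}
\int |x|\, dI \leq G(1 + \gamma U_M^2/2),
\end{equation}
so the measures are tight uniformly in $M$. For bounded $\chi$, the functions $\int \chi\, dI$ are bounded in $C^1(\bar V)$. Along a subsequence $M \to \infty$, the measures thus converge weakly at every $\vec{r}$, and $u$ converges locally uniformly in $x$. Equations (\ref{weak}) and (\ref{sat}) pass to the limit.

\subsection{Maximal frequency}

Define functions $\mu_s(\vec{r})$, which depend only on the geometry and the illumination, by
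\begin{equation}
\mu_0 = U, \qquad \mu_s = \tfrac{1}{2}\, G \sum_{a+b=s-1} \mu_a \mu_b ,
\label{mu}
\end{equation}
and put
\begin{equation}
\xi_* = \limsup_{s\to\infty}\, (\max \mu_s)^{1/s} .
\end{equation}
Comparison with the Catalan recursion gives $\xi_* \leq 2 (\max G1)(\max U) < \infty$. We claim that \emph{every stationary state satisfies}
\begin{equation}
x_{N-1} \leq \gamma \xi_* .
\label{edge}
\end{equation}

Introduce $\xi_j = x_j/\gamma$ and the moments $M_s = \sum_j \xi_j^s I_j$. For $s \geq 1$, Eq.~(\ref{weak}) with $\chi = (x/\gamma)^s$ on the support yields
\begin{align}
M_s &= \tfrac{1}{2}\, G \sum_{a+b=s-1} M_a M_b - R_s,
\label{mom}\\
R_s &= \tfrac{1}{2}\, G \sum_{a+b=s-1} \sum_{i,j} \frac{\xi_i^a \xi_j^b\, I_i I_j}{1 + (x_i - x_j)^2} .
\end{align}
Here we used $xK(x) = 1 - 1/(1+x^2)$. All $\xi_j \geq 0$, so $R_s \geq 0$, and induction gives $M_s \leq \mu_s$. Then $\xi_{N-1}^s I_{N-1} \leq \mu_s$, and $s \to \infty$ proves Eq.~(\ref{edge}). For later use we note that
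\begin{equation}
R_s \leq \frac{s}{2}\, \xi_*^{s-1} G\theta, \quad
\theta(\vec{r}) = \sum_{i,j} \frac{I_i I_j}{1 + (x_i - x_j)^2} .
\label{theta}
\end{equation}

\subsection{Amplitude near the threshold}

Let $\gamma = \gamma_c(1+\epsilon)$ with $\epsilon \to 0^+$. \emph{For small $\epsilon$, every saturated state has exactly one Stokes line, and}
\begin{equation}
I_1 = \epsilon\, \varphi\, \frac{\int U\varphi^2}{\int \varphi^3} + o(\epsilon), \qquad x_1 = 1 + 2\epsilon + o(\epsilon).
\label{near}
\end{equation}

By Eq.~(\ref{edge}) and the $C^1$ bounds, the states form a precompact family. Any limit is stationary at $\gamma_c$ and hence static. Therefore $\lambda(x)$ converges, with its derivatives, to the lowest eigenvalue of $A - \gamma_c K(x) U$. This function vanishes only at $x = 1$, where its second derivative is positive because $K''(1) = -1/2$. A nonnegative, strictly convex function has at most one zero, so $N = 2$ and $x_1 \to 1$.

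Equation (\ref{line}) and the condition $\lambda'(x_1) = 0$ now read
\begin{align}
&A I_1 = \gamma K(x_1) (U - I_1) I_1,
\label{logistic}\\
&\int_V I_1^2 \left[ K'(x_1)(U - I_1) + I_1 \right] = 0 .
\label{pull}
\end{align}
Since $I_1 \to 0$, its normalized profile tends to $\varphi$. Write $I_1 = \sigma \varphi \int U\varphi^2 / \int\varphi^3 + o(\sigma)$. Equation (\ref{pull}) gives $x_1 - 1 = 2\sigma + o(\sigma)$, whence $K(x_1) = 1/2 - O(\sigma^2)$. Pairing Eq.~(\ref{logistic}) with $\varphi$ gives $(1+\epsilon)[1 - \sigma + o(\sigma)] = 1$, which proves Eq.~(\ref{near}).

The speckle thus oscillates periodically at the frequency $x_1/\tau$. By Eq.~(\ref{siegert}), the temporal variance of its intensity is $2 I_0 I_1 \propto \epsilon$. The coefficient $2$ in the frequency shift is the same in all geometries.

\section{Strong pumping}
\label{strong}

Let $\rho_\gamma = \sum_j I_j \delta(\xi - \xi_j)$ be the rescaled spectrum of \emph{any} saturated state. We prove the following.

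\emph{As $\gamma \to \infty$, $\rho_\gamma(\vec{r},\cdot)$ converges weakly, at every $\vec{r}$, to the measure $\rho$ with moments $\mu_s(\vec{r})$. For almost every $\vec{r}$ this measure has no atoms. Moreover, $N \to \infty$ and $x_{N-1}/\gamma \to \xi_*$.}

Equivalently, the transform $f(\vec{r},\zeta) = \int \rho(\vec{r},d\xi)/(\zeta - \xi)$ is the solution of
\begin{equation}
-\nabla^2 f = \frac{f^2}{2} + \frac{S}{\zeta}
\label{envelope}
\end{equation}
that behaves as $U/\zeta$ at infinity.

By Eqs.~(\ref{mom}) and (\ref{theta}), the issue is whether $\theta \to 0$. This does not follow from stationarity alone, since the static state has $\theta = U^2$. We first show that saturation spreads the spatially averaged spectrum. We then show that the spreading holds locally as well.

\subsection{Saturation spreads the spectrum}

Let $\nu$ be a compactly supported positive measure of mass $m$, with $K * \nu \leq b$ on the real axis. Then, for real $x$ and $y > 0$,
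\begin{equation}
\left| \int \frac{\nu(dx')}{x + i + iy - x'} \right|^2 \leq \frac{2bm}{y} .
\label{spread}
\end{equation}
To see this, put $W(z) = \int \nu(dx')/(z + i - x')$. On the real axis ${\rm Re}\, W = K * \nu$. By the maximum principle, ${\rm Re}\, W \leq b$ in the upper half-plane, where also ${\rm Im}\, W < 0$. The function $H = W(2b - W)$ therefore has
\begin{equation}
{\rm Im}\, H = 2 (b - {\rm Re}\, W)\, {\rm Im}\, W \leq 0,
\end{equation}
and $zH \to 2bm$ at infinity. By Nevanlinna's representation \cite{akhiezer}, $H$ is the Stieltjes transform of a positive measure of mass $2bm$. Hence $|H| \leq 2bm/{\rm Im}\, z$. Since $|2b - W| \geq |W|$, Eq.~(\ref{spread}) follows.

Condition (\ref{sat}) allows us to take $\nu = \int_V \phi^2 I$ and $b = A[\phi]/\gamma$. With $\phi = 1$ and $y = 1$ we find that each line, including the pump, holds at most a fraction $O(\gamma^{-1/2})$ of the stored light.

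\subsection{Absence of atoms}

The measures $\rho_\gamma$ are supported in $[0,\xi_*]$, and their moments are bounded in $C^1(\bar V)$ by Eq.~(\ref{mom}). We pass to a subsequence that converges weakly at every $\vec{r}$ and call the limit $\rho$. For $\delta > 0$ introduce the positive-definite kernel $P_\delta(\xi) = \delta^2/(\delta^2 + \xi^2)$ and the Hilbert norm
\begin{equation}
\|\rho\|_\delta^2 = \iint P_\delta(\xi - \xi')\, \rho(d\xi) \rho(d\xi').
\end{equation}
Let $\omega_\rho(\vec{r})$ be the sum of the squared masses of the atoms of $\rho(\vec{r},\cdot)$. Then $\omega_\rho \leq \|\rho\|_\delta^2$ for all $\delta$.

\emph{Local averages.} Let $V_h$ be the set of points at a distance greater than $h$ from $\partial V$. For $\vec{r} \in V_h$, let $\rho^h$ be the average of $\rho$ with a smooth weight $\phi^2$ of unit integral and radius $h$, so that $A[\phi] = {\rm const}/h^2$. Use Eq.~(\ref{spread}) with $y = \gamma\delta - 1$ and let $\gamma \to \infty$. The imaginary part of the integral gives $P_\delta * \rho^h \leq c_1\sqrt{\delta}/h$, and hence
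\begin{equation}
\|\rho^h\|_\delta^2 \leq c_2 \sqrt{\delta}/h ,
\label{avg}
\end{equation}
with constants independent of $\delta$ and $h$.

\emph{Spatial gradients.} Put $\Phi_\gamma = P_\delta * \rho_\gamma$, and denote by $\Phi[\xi,\xi']$ the divided difference of $\Phi$, equal to $\Phi'(\xi)$ on the diagonal. Multiply Eq.~(\ref{line}) by $\Phi_\gamma(\vec{r},\xi_j)$, integrate over $V$, and sum over $j$. The boundary term is nonnegative because $P_\delta$ is positive definite. Antisymmetrizing the right side and using $0 \leq xK(x) \leq 1$, we obtain
\begin{equation}
\int_V \|\nabla\rho_\gamma\|_\delta^2 \leq \int SU + \frac{1}{2} \int_V \iint \big| \Phi_\gamma[\xi,\xi'] \big|\, d\rho_\gamma d\rho_\gamma .
\label{grad}
\end{equation}
At fixed $\delta$ the divided differences converge uniformly in $\xi,\xi'$ as $\gamma \to \infty$. The right side therefore tends to the same expression with $\rho$ and $\Phi = P_\delta * \rho$. We call this limit $e(\delta)/\delta$.

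The essential point is that $e(\delta) \to 0$ as $\delta \to 0$. Indeed, $\delta |\Phi[\xi,\xi']| \leq U$ everywhere. Off the diagonal, this quantity is at most $\delta U/|\xi - \xi'|$ and tends to zero. On the diagonal,
\begin{equation}
\delta\, \Phi'(\xi) = \int P_1'\!\left( \frac{\xi - \xi'}{\delta} \right) \rho(d\xi') \to 0
\end{equation}
even if $\xi$ is an atom, because $P_1'$ vanishes both at zero and at infinity. Dominated convergence gives the claim.

\emph{Conclusion.} For a function with values in a Hilbert space, the usual estimate for local averages reads
\begin{equation}
\int_{V_h} \|\rho_\gamma - \rho_\gamma^h\|_\delta^2 \leq h^2 \int_V \|\nabla\rho_\gamma\|_\delta^2 .
\end{equation}
Let $\gamma \to \infty$ and use Eqs.~(\ref{avg}) and (\ref{grad}):
\begin{equation}
\int_{V_h} \omega_\rho \leq 2 h^2 \frac{e(\delta)}{\delta} + 2 c_2 |V| \frac{\sqrt{\delta}}{h} .
\end{equation}
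Choose $h = R\sqrt{\delta}$, let $\delta \to 0$, and then let $R \to \infty$. It follows that $\omega_\rho = 0$ almost everywhere.

For $\gamma > 1/\delta$ we have $\theta \leq \|\rho_\gamma\|_\delta^2$. Letting $\gamma \to \infty$ and then $\delta \to 0$ shows that $\theta \to 0$ almost everywhere. Since $\theta$ is bounded, $G\theta \to 0$ uniformly, and Eq.~(\ref{mom}) gives $M_s \to \mu_s$ by induction. Moments determine a compactly supported measure, so the limit does not depend on the subsequence or on the choice of states.

Summing Eq.~(\ref{mu}) with weights $\zeta^{-s-1}$ gives Eq.~(\ref{envelope}). The inequality $\theta \geq U^2/N$ gives $N \to \infty$. Finally, $M_s \leq \xi_{N-1}^s U$ implies $\mu_s \leq (\liminf \xi_{N-1})^s U$ for every $s$, so that $\liminf \xi_{N-1} \geq \xi_*$. Together with Eq.~(\ref{edge}), this completes the proof.

\subsection{Consequences and slab geometry}

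The temporal variance of the intensity, $U^2 - \sum_j I_j^2$, is at least $U^2 - \theta$ and thus tends to $U^2$. The speckle becomes fully dynamic. It decorrelates on the time scale $\tau/\gamma$, much faster than the medium responds, and its largest frequency shift is
\begin{equation}
\Omega_{\max} \simeq 2 \xi_*\, \omega |\Delta n|\, T_D/\tau .
\label{omax}
\end{equation}

The constant $1/\xi_*$ is the supremum of the values $\kappa$ for which $h = U + \kappa G h^2/2$ has a bounded positive solution. Indeed, the series $\sum_s \mu_s \kappa^s$ is a solution when it converges uniformly, and by induction any positive solution bounds its partial sums.

For a slab lit from one side, with $z_0$ neglected, $U = 1 - z$ and the problem becomes $-h'' = \kappa h^2/2$, $h(0) = 1$, $h(1) = 0$. The largest $\kappa$ occurs on the branch where $h$ has an interior maximum $1/y$, for which $h'^2 = \kappa (y^{-3} - h^3)/3$. One more integration gives
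\begin{equation}
\frac{1}{\xi_*} = 3 \max_{0 < y \leq 1} y\, [2B(1) - B(y)]^2 \approx 9.05,
\end{equation}
where $B(y) = \int_0^y (1-v^3)^{-1/2} dv$ and the maximum lies near $y = 0.75$. Equation (\ref{thr}) is of Airy type and gives $\gamma_c = 9 j_{1/3}^2/2 \approx 38$, with $j_{1/3}$ the first positive zero of $J_{1/3}$. Hence $\Omega_{\max}\tau \approx 4.2\, \gamma/\gamma_c$ at strong pumping.

\section{Nearly closed sample}
\label{cavity}

If the walls are almost perfectly reflecting ($z_0 \to \infty$), the spectrum is uniform in space and $T_D$ is replaced by the dwell time of light. We may then set $A = S = U = 1$, and Eq.~(\ref{kin}) becomes
\begin{equation}
\partial_t I = \delta(x) - F I, \qquad F = 1 - \gamma K * I .
\label{cav}
\end{equation}
The arguments of Sec.~\ref{comb} apply with $V$ reduced to a point, $\lambda = F$ and $\gamma_c = 2$. A saturated state has $F \geq 0$, $F(0) I_0 = 1$, and a double zero of $F$ at each Stokes line.

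Equation (\ref{spread}) with $b = 1/\gamma$ and $y = 1$ gives $\sum_j 2 I_j/[4 + (x - x_j)^2] \leq \sqrt{2/\gamma}$. Since $1/(1+x^2) \leq 4/(4+x^2)$,
\begin{equation}
\theta \leq \sqrt{8/\gamma} .
\label{thcav}
\end{equation}

\subsection{Uniqueness}

\emph{The saturated state is unique.} Let $I$ and $\tilde I$ be two such states. As $K$ is odd, $\int (F - \tilde F)\, d(I - \tilde I) = 0$, so
\begin{equation}
2 = \int F\, d\tilde I + \int \tilde F\, dI \geq \frac{\tilde I_0}{I_0} + \frac{I_0}{\tilde I_0} \geq 2 .
\end{equation}
Hence $I_0 = \tilde I_0$. Moreover, both $F$ and $\tilde F$ vanish, necessarily to second order, on the union of the two sets of Stokes lines.

Let this union have $m$ points. The rational function $F - \tilde F$ has a denominator of degree $2m+2$. It is $O(x^{-2})$ at infinity because the masses are equal, so its numerator has degree at most $2m$. But it has $m$ double zeros and a further zero at $x = 0$. It therefore vanishes identically, and comparison of residues gives $I = \tilde I$.

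\subsection{Number of lines}

Let $\bar x = \sum_j x_j I_j$ be the mean frequency shift. \emph{The number of lines, including the pump, is exactly}
\begin{equation}
N = \left\lceil \gamma \bar x + \gamma^2/4 \right\rceil ,
\label{count}
\end{equation}
\emph{and it satisfies}
\begin{equation}
\tfrac{3}{4}\gamma^2 - \sqrt{2}\, \gamma^{3/2} \leq N < \tfrac{3}{4}\gamma^2 + 1 .
\label{asym}
\end{equation}

The numerator of $F$ is a monic, nonnegative polynomial of degree $2N$ with $N-1$ known double zeros. Therefore
\begin{equation}
F(x) = \frac{(x-\alpha)^2 + \beta^2}{1 + x^2} \prod_{j=1}^{N-1} \frac{(x - x_j)^2}{1 + (x - x_j)^2}
\label{factor}
\end{equation}
for some real $\alpha$ and $\beta \geq 0$.

We first locate the remaining zeros $\alpha \pm i\beta$. For ${\rm Im}\, z \geq 1$, each function
\begin{equation}
2K(z - x_j) = \frac{1}{z - x_j + i} + \frac{1}{z - x_j - i}
\end{equation}
has a negative imaginary part, except at its pole. The poles of $F$ have nonzero residues and cannot cancel a zero of the numerator. Thus the numerator has no zeros in this region, and $\beta < 1$.

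Now expand $\ln F$ at infinity in two ways. The definition (\ref{cav}) and the product (\ref{factor}) give, respectively,
\begin{align}
\ln F &= -\frac{\gamma}{x} - \frac{\gamma\bar x + \gamma^2/2}{x^2} + O(x^{-3}),\\
\ln F &= -\frac{2\alpha}{x} - \frac{\alpha^2 - \beta^2 + N}{x^2} + O(x^{-3}).
\end{align}
Hence
\begin{equation}
\alpha = \gamma/2, \qquad N - \beta^2 = \gamma\bar x + \gamma^2/4 .
\label{sum}
\end{equation}
Since $0 \leq \beta^2 < 1$, Eq.~(\ref{count}) follows. Equation (\ref{mom}) with $s = 1$ gives $\bar x = \gamma(1-\theta)/2$, and Eq.~(\ref{thcav}) then yields Eq.~(\ref{asym}).

Equations (\ref{factor}) and (\ref{sum}) also show that an unoccupied frequency can reach its threshold only at $x = \gamma/2$. After the first one, new lines need not appear at the far end of the comb, as they would in a simple Stokes cascade.

The two-line state can be written out. The conditions $F(x_1) = F'(x_1) = 0$ and $I_0 + I_1 = 1$ give
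\begin{equation}
\gamma = \frac{x_1 (x_1^2 + 3)}{x_1^2 + 1}, \qquad I_1 = \frac{x_1^2 - 1}{x_1^2 (x_1^2 + 3)} .
\end{equation}
The quadratic factor in Eq.~(\ref{factor}) is then $x^2 - \gamma x + \gamma/x_1$, which is nonnegative if and only if $\gamma x_1 \leq 4$. The speckle is therefore described by two lines precisely for
\begin{equation}
2 < \gamma \leq \left[ 2(\sqrt{17} - 1) \right]^{1/2} \approx 2.50 .
\end{equation}
At the upper end, $x_1 \approx 1.60$ and the next line reaches its threshold at $x \approx 1.25$. As a check, $\gamma\bar x + \gamma^2/4$ equals $1$ and $2$ at the two ends of the interval, as Eq.~(\ref{count}) requires.

\subsection{Envelope and correlation function}

By Eq.~(\ref{thcav}), the moments converge to those of Eq.~(\ref{mu}). Thus $f = 1/\zeta + f^2/2$, or $f = 1 - \sqrt{1 - 2/\zeta}$. This gives $\xi_* = 2$ and
\begin{equation}
\rho(\xi) = \frac{1}{\pi} \sqrt{\frac{2 - \xi}{\xi}}, \qquad 0 < \xi < 2,
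\label{mp}
\end{equation}
which is the Marchenko--Pastur law \cite{mp67}. With $\xi = 1 - \cos v$, its Fourier transform at argument $w$ is $e^{iw}[J_0(w) - iJ_1(w)]$. The intensity correlation in Eq.~(\ref{siegert}) therefore tends to
\begin{equation}
|C(t)|^2 = J_0^2(\gamma t/\tau) + J_1^2(\gamma t/\tau)
\label{bessel}
\end{equation}
at fixed $\gamma t/\tau$, where $t$ is in physical units.

\subsection{Approach to the comb}

For a fast response we can show that the dynamics selects the saturated state. \emph{Let the initial spectrum have finite mass and finite first moment, and let it contain some noise, however weak, in every frequency interval. Then the time average $\bar I_t = t^{-1} \int_0^t I\, dt'$ of the solution of Eq.~(\ref{cav}) converges weakly to the saturated state.} The proof adapts the time-averaging argument for Lotka--Volterra systems \cite{hofbauer98}.

The mass obeys $\dot m = 1 - m$ and tends to $1$. The first absolute moment $m_1$ obeys $\dot m_1 \leq -m_1 + \gamma m^2/2$ and stays bounded. The averages are therefore tight. Let $\bar I$ be a limit point, and put $\bar F_t = 1 - \gamma K * \bar I_t$ and $\bar F = 1 - \gamma K * \bar I$.

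For $x \neq 0$ we have $I(t,dx) = e^{-t\bar F_t(x)} I(0,dx)$. The functions $\bar F_t$ are uniformly Lipschitz. If $\bar F$ were negative somewhere, the mass in a nearby interval would grow without bound. Hence $\bar F \geq 0$.

The pump line obeys $\dot I_0 = 1 - F(0) I_0$. Since $F$ is bounded, $I_0$ stays between two positive constants for $t \geq 1$. Divide the equation by $I_0$, average over time, and apply Jensen's inequality. As the weak limit can only increase the mass at a point, we obtain $\bar F(0)\, \bar I(\{0\}) \geq 1$.

On the other hand, $\int \bar F\, d\bar I = 1$ because $K$ is odd. With $\bar F \geq 0$, this forces $\bar F \bar I = \delta(x)$. Thus $\bar I$ is saturated, and uniqueness gives convergence.

\section{Path picture of the developed dynamics}
\label{path}

The strong-pump result has a simple reading in terms of diffusive paths. This section is an interpretation and is not used in the proofs.

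Once the speckle changes faster than the medium responds, light loses frequency steadily to the index gratings that it writes. The first moment, $\mu_1 = GU^2/2$, states that
\begin{equation}
\bar\Omega\, \tau = \left\langle k n_2 \int ds\, I_{\rm ref}\, U(\vec{r}(s)) \right\rangle ,
\end{equation}
where the average is over the paths that reach the observation point. The mean shift is thus the \emph{mean} nonlinear phase divided by $\tau$. The parameter $p$ measures the \emph{variance} of the same phase. In a large sample the mean becomes large while the variance is still small, which is why the whole sequence described above fits inside the region $p \ll 1$.

The higher moments involve encounters between paths. Iterating Eq.~(\ref{mu}) expresses $\mu_s$ as a sum over binary trees of diffusion paths with $s$ vertices. In a nearly closed sample all these trees have the same weight, and their number is the Catalan number. This is the origin of the Marchenko--Pastur law in a problem where no random matrix has been diagonalized.

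\section{Discussion and conclusions}
\label{concl}

We have obtained the amplitude and the spectrum of the spontaneous speckle fluctuations, which are beyond the reach of the linear analysis of Ref.~\onlinecite{skip04}. For a Debye response and $p \ll 1$, the stationary spectra do not follow the scenario of immediate chaos. They start with one Stokes line, remain finite combs at every pump strength, and become continuous only as $\gamma \to \infty$. For a strictly instantaneous response the gain vanishes, and our results do not bear on the predictions made for that case.

The limits of the analysis should be kept in mind. First, we have not derived Eq.~(\ref{kin}) from the wave equation with mathematical rigor. The omitted four-wave mixing and mesoscopic fluctuations should give the lines a finite width, and may produce slow chaotic motion within each line. In a nearly closed sample the mean line spacing is of order $1/\gamma\tau$, so at large $\gamma$ one should expect to observe the envelope rather than individual lines. Rare long-lived modes \cite{gremaud10}, which may start to oscillate below $\gamma_c$, are also outside the diffusion approximation.

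Second, uniqueness and the counting law are proved only for a nearly closed sample, and dynamical selection only when its response is also fast. In the other cases saturation is necessary for stability, but we have not shown that it is sufficient. The results of Secs.~\ref{comb} and \ref{strong} do not depend on uniqueness, since they hold for all saturated states.

The required nonlinearity is modest. For a slab with $k\ell = L/\ell = 100$, Eq.~(\ref{gamma}) puts the threshold at $\Delta n \approx 6 \times 10^{-6}$. At ten times this value, $p$ is still below $10^{-2}$. Stimulated Raman scattering has already been driven above threshold in a bulk random medium \cite{hokr14}. The discrete peaks with separate thresholds reported in Ref.~\onlinecite{borto11} agree qualitatively with our picture, but that cell was thin and paraxial, and we do not attempt a quantitative comparison.

A heterodyne measurement on a thick, weakly absorbing sample would provide a direct test. The spectrum should lie on one side of the laser line, with the side set by the sign of $n_2$. Its first line should move as $\Omega\tau = 1 + 2(\gamma/\gamma_c - 1)$, and its edge should grow linearly with the pump according to Eq.~(\ref{omax}). Once $\tau$ and the threshold power are known, these predictions contain no adjustable parameter.

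\end{document}
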